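\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[letterpaper,margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\newtheorem{construction}[thm]{Construction}
\newtheorem{question}[thm]{Question}
\newtheorem{assumption}[thm]{Assumption}
\newenvironment{claim}[1]{\begin{proof}[Claim: #1]\renewcommand{\qedsymbol}{$\triangle$}}{\end{proof}}

\newcommand{\Mbar}{\overline{M}_{0,3}(X,d)}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\Ob}{\mathrm{Ob}_{P,d}}
\newcommand{\cB}{\mathcal{B}_{R,e}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
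\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fs}{\mathfrak{s}}
\DeclareMathOperator{\card}{card}

\title[Dense orbits for minimal degrees]{Dense orbits in moduli spaces of stable maps of minimal degree: a correction and a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X=G/P$ be a flag variety of a simple complex algebraic group, and let $d$ be a minimal degree in the quantum product of two Schubert classes. B\"arligea constructed a morphism $f_{P,d}\colon\PP\to X$ of degree $d$. His main theorem asserts that its $G$-orbit is dense in $\Mbar$ under an assumption which holds, for instance, whenever $G$ is simply laced. This theorem is false as stated: for $G=\mathrm{Spin}_8$ the moduli space can have larger dimension than $G$.

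We give a short proof of a corrected statement, valid for all minimal degrees. The codimension of the orbit of $f_{P,d}$ is the cardinality of an explicit set of roots. We also show that no orbit has larger dimension. This proves the original assertion in every case where it is true, and it decides quasi-homogeneity under $G$ for every minimal degree.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a simple and simply connected complex algebraic group. Fix a maximal torus, a Borel subgroup and a parabolic subgroup $T\subseteq B\subseteq P$, and put $X=G/P$. A \emph{degree} is an effective class $d\in H_2(X)$. The group $G$ acts on the moduli space $\Mbar$ of stable maps of genus zero and degree $d$ with three marked points. This space is called \emph{quasi-homogeneous} if it contains a dense $G$-orbit.

\begin{defn}
A degree $d$ is \emph{minimal} if there are Schubert classes $\sigma_u,\sigma_v$ such that $d$ is minimal among the exponents of $q$ in the quantum product $\sigma_u\star\sigma_v$. We write $\Pi_P$ for the set of minimal degrees.
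\end{defn}

\begin{question}\label{quest}
For which $d\in\Pi_P$ does $\Mbar$ contain a dense $G$-orbit?
\end{question}

B\"arligea \cite{B1} proposed the following candidate for a point of such an orbit.

\begin{construction}
A degree $d\in\Pi_P$ has a \emph{lifting} $e\in\Pi_B$ (Definition~\ref{def:lifting}). The greedy decomposition of $e$ gives a set $\cB$ of strongly orthogonal roots (Definition~\ref{def:cascade}). Let $R_P^+$ be the set of positive roots of the Levi subgroup of $P$, and let $S=\cB\setminus R_P^+$. In terms of root vectors $x_{-\alpha}$, the \emph{diagonal curve} is
\[
f_{P,d}\colon\PP\to X,\qquad t\mapsto\exp\Bigl(t\sum_{\alpha\in S}x_{-\alpha}\Bigr)P .
\]
\end{construction}

The main theorem of that paper, \cite[Theorem~8.2]{B1}, asserts that the orbit of $f_{P,d}$ is dense under the following assumption. Its terminology is recalled in Sections~\ref{sec:notation} and~\ref{sec:prelim}.

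\begin{assumption}[{\cite[Assumption~7.13]{B1}}]\label{ass}
At least one of these conditions holds.
\begin{enumerate}
\item\label{a:long} Every root in $S$ is long. This is automatic if $G$ is simply laced.
\item\label{a:borel} $P=B$.
\item\label{a:cosmall} $d=d(\alpha_1)+\dots+d(\alpha_k)$ for $P$-cosmall roots $\alpha_i$ with pairwise totally disjoint supports.
\end{enumerate}
\end{assumption}

The assertion cannot be proved as stated, because it fails under condition~\eqref{a:long}.

\begin{ex}\label{ex:D4}
Let $G=\mathrm{Spin}_8$, and let $P$ be the minimal parabolic subgroup attached to the central node $\beta_2$ of the diagram $\mathsf{D}_4$. Then $\dim X=11$ and
\[
c_1(X)=2(\omega_1+\omega_2+\omega_3+\omega_4)-\beta_2=3(\omega_1+\omega_3+\omega_4).
\]
Let $d$ be a minimal degree in $\mathrm{pt}\star\mathrm{pt}$, so that two general points of $X$ lie on a connected curve of degree $d$. For $i=1,3,4$, the fundamental weight $\omega_i$ defines a projection of $X$ onto a smooth quadric of dimension six. Two general points of this quadric do not lie on a line contained in it. Hence $(\omega_i,d)\geq2$, and
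\[
\dim\Mbar=\dim X+(c_1(X),d)\geq 11+18=29>28=\dim G .
\]
So there is no dense orbit, although $G$ is simply laced.
\end{ex}

The correct statement needs no assumption on $d\in\Pi_P$. Define the set of \emph{obstructing roots} by
\[
\Ob=\Bigl\{\gamma\in R_P^+\Bigm|\sum_{\alpha\in S}(\gamma,\alpha^\vee)=-2\Bigr\}.
\]

\begin{thm}[Theorems~\ref{thm:main} and~\ref{thm:max}]\label{thm:intro}
Let $d\in\Pi_P$.
\begin{enumerate}
\item\label{t:codim} The $G$-orbit of $f_{P,d}$ has codimension $\card(\Ob)$ in $\Mbar$.
\item\label{t:max} No $G$-orbit in $\Mbar$ has larger dimension.
\end{enumerate}
Thus $\Mbar$ is quasi-homogeneous if and only if $\Ob=\emptyset$, and in that case the orbit of $f_{P,d}$ is open and dense.
\end{thm}

Under conditions \eqref{a:borel} and \eqref{a:cosmall} of Assumption~\ref{ass}, the original assertion holds unchanged. Under condition~\eqref{a:long}, it holds exactly when no root in $R_P^+$ has the form $\frac12(\alpha-\alpha'-\alpha''-\alpha''')$ with four distinct elements of $S$. The orbit is dense for all minimal degrees in types $\mathsf{A}$ and $\mathsf{C}$, and also when $G$ is classical and $P$ is maximal (Corollary~\ref{cor:cases}).

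The proof of Theorem~\ref{thm:intro}\eqref{t:codim} runs as follows. On $G/B$, the two end points of the diagonal curve and the action of $T$ already account for the dimension of the moduli space. This says that the bundle of Borel subalgebras along the curve has no $H^1$. On $G/P$, the normal space to the orbit is the $H^1$ of the bundle of parabolic subalgebras. The nilradical of $\fp$ lies in $\fb$, so it contributes nothing. Only the Levi quotient remains, and it gives an explicit sum of line bundles.

\subsection*{History}
According to \cite{B1}, the problem and the idea of a diagonal curve are due to Chaput and Perrin. Liftings, the morphism $f_{P,d}$ and the generalization $\cB$ of Kostant's cascade \cite{Ko} come from \cite{B1}. So does the dimension count for $P=B$, where the conclusion of \cite{B1} is correct. The statements of Lemma~\ref{lem:orth}, Theorem~\ref{thm:cascade} and Lemmas~\ref{lem:lifting} and~\ref{lem:pos} are also B\"arligea's \cite{B0,B1}. We prove each in a few lines, starting from the work of Buch and Mihalcea \cite{BM} and of Postnikov \cite{Po}. No result of \cite{B0,B1,B2} is used. In particular, we need neither the addition theorems nor the count of tangent directions in \cite{B1}.

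The sequel \cite{B2} asserts quasi-homogeneity under $G$ for all minimal degrees but one, and under $\operatorname{Aut}(X)$ for all of them. Example~\ref{ex:D4} contradicts both assertions, since $\dim\operatorname{Aut}(X)=28$ there by \cite{De}. We know of no earlier mention of the error, which we locate in Remark~\ref{rem:gap}. Kwon and Perrin \cite[Proposition~4.1]{KwP} recently gave a short independent proof of a weaker special case: two marked points, $P$ maximal, and $d$ at most the degree of the highest root. That result is unaffected.

Two further antecedents should be named. Woodward \cite{Wo} uses bundles on $\PP$ to compare curves in $G/P$ and in $G/B$, and the condition $\Ob=\emptyset$ resembles the condition on degrees in Peterson's comparison formula. For Kostant's cascade, the values of the roots on $\frac12\sum\alpha^\vee$ were studied by Panyushev \cite{Pa}.

\subsection*{Organization}
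Sections~\ref{sec:notation} and~\ref{sec:prelim} fix notation and state the results we quote. Sections~\ref{sec:cascade} and~\ref{sec:lifting} contain the combinatorics. Section~\ref{sec:dia} settles conditions \eqref{a:borel} and \eqref{a:cosmall} of Assumption~\ref{ass}, and Section~\ref{sec:main} proves the codimension formula. A reader who only wants to know when $f_{P,d}$ has a dense orbit can stop there. Section~\ref{sec:max} proves Theorem~\ref{thm:intro}\eqref{t:max}.

\section{Notation and conventions}\label{sec:notation}

We write $R\supseteq R^+\supseteq\Delta$ for the roots, the positive roots and the simple roots, and $W$ for the Weyl group. Let $L$ be the Levi subgroup of $P$ containing $T$. The corresponding objects for $L$ are $R_P$, $R_P^+$, $\Delta_P$ and $W_P$. The longest elements of $W$ and $W_P$ are $w_o$ and $w_P$. Gothic letters denote Lie algebras, and $\fu$ is the nilradical of $\fp$. Simple roots are numbered as in Bourbaki.

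We fix a $W$-invariant scalar product and put $\alpha^\vee=2\alpha/(\alpha,\alpha)$. The \emph{support} $\Delta(\lambda)$ of a vector $\lambda$ is the set of simple roots occurring in it. Two roots are \emph{strongly orthogonal} if neither their sum nor their difference lies in $R\cup\{0\}$. Two subsets of $\Delta$ are \emph{totally disjoint} if they are orthogonal to each other.

For $w\in W$, let $I(w)=\{\gamma\in R^+\mid w\gamma<0\}$. Then $\ell(w)=\card I(w)$. The Schubert variety $X_w=\overline{BwP/P}$ has dimension $\ell(wW_P)=\card(I(w)\setminus R_P^+)$, and $\sigma_w$ is the class of the opposite Schubert variety. The Bruhat order on $W$ and on $W/W_P$ is written $\preceq$.

We identify $H_2(X)$ with $\mathbb{Z}\Delta^\vee/\mathbb{Z}\Delta_P^\vee$. Degrees and roots are both ordered coefficientwise. The image of $e\in H_2(G/B)=\mathbb{Z}\Delta^\vee$ in $H_2(X)$ is $e_P$. For $\alpha\in R^+\setminus R_P^+$, the $T$-stable curve $C_\alpha$ through $1P$ and $s_\alpha P$ has degree $d(\alpha)=(\alpha^\vee)_P$. Finally, $c_1(X)$ is the sum of the roots in $R^+\setminus R_P^+$.

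\section{Preliminaries}\label{sec:prelim}

This section collects the background results. All the Facts below are also taken from the literature in \cite{B1}.

\subsection{Stable maps}
Let $M$ be the variety of morphisms $\PP\to X$ of degree $d$. It is smooth, with tangent spaces $T_fM=H^0(\PP,f^*T_X)$. Marking the points $0,\infty,1$ makes it an open subset of $\Mbar$.

\begin{fact}[{\cite[Theorem~2]{FP}, \cite[Corollary~1]{KiP}}]\label{fact:moduli}
The variety $\Mbar$ is irreducible of dimension $\dim X+(c_1(X),d)$.
\end{fact}

\subsection{Curve neighborhoods}
The \emph{Hecke product} is the associative product on $W$ in which $w\cdot s_\beta$, for $\beta\in\Delta$, equals $ws_\beta$ if $w\beta>0$ and equals $w$ otherwise. It is monotone in both factors for the Bruhat order, and $u\cdot v=uv$ if $\ell(uv)=\ell(u)+\ell(v)$ \cite[Section~3]{BM}.

\begin{defn}[{\cite[Section~4]{BM}}]
A \emph{maximal root} of a degree $d$ is a maximal element among the roots $\alpha\in R^+\setminus R_P^+$ with $d(\alpha)\leq d$. A root $\alpha$ is \emph{$P$-cosmall} if it is a maximal root of some degree, or equivalently of $d(\alpha)$. A \emph{greedy decomposition} $(\alpha_1,\dots,\alpha_r)$ of $d$ is obtained by choosing a maximal root $\alpha_1$ of $d$, then a maximal root $\alpha_2$ of $d-d(\alpha_1)$, and so on until the degree is zero. It is unique up to order, and the formula
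\[
z_d^Pw_P=s_{\alpha_1}\cdot\ldots\cdot s_{\alpha_r}\cdot w_P
\]
defines a minimal coset representative $z_d^P$ depending only on $d$. We abbreviate $z_e^B$ to $z_e$.
\end{defn}

\begin{fact}[{\cite[Theorem~5.1]{BM}}]\label{fact:nbhd}
The union of the images of all genus zero stable maps of degree $d$ that meet $X_w$ is $X_{w\cdot z_d^P}$.
\end{fact}

By joining curves in $G/B$, and by projecting them to $X$, we obtain for all degrees $e,e'\in H_2(G/B)$
\begin{equation}\label{eq:z}
z_e\cdot z_{e'}\preceq z_{e+e'},\qquad z_eW_P\preceq z^P_{e_P}W_P .
\end{equation}

\begin{fact}[{\cite[Theorem~6.1]{BM}}]\label{fact:cosmall}
If $\alpha$ is $P$-cosmall, then $\ell(s_\alpha W_P)=(c_1(X),\alpha^\vee)-1$. If $\alpha$ is $B$-cosmall, then $(\gamma,\alpha^\vee)=1$ for all $\gamma\in I(s_\alpha)\setminus\{\alpha\}$.
\end{fact}

\subsection{Minimal degrees}

\begin{fact}[{\cite[Theorem~9.1]{FW}, in the form of \cite[Section~1]{BM}}]\label{fact:FW}
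The product $\sigma_u\star\sigma_v$ contains a power $q^{d'}$ with $d'\leq d$ if and only if $uW_P\preceq(w_ov)\cdot z_d^PW_P$.
\end{fact}

It follows that
\begin{equation}\label{eq:minimal}
d\in\Pi_P\iff\text{no degree $d'<d$ satisfies $z_d^P\preceq z_{d'}^P$.}
\end{equation}
Indeed, ``$\Rightarrow$'' holds because the Hecke product is monotone, and for ``$\Leftarrow$'' one takes $u=z_d^P$ and $v=w_o$.

\begin{fact}[{\cite[Corollary~3]{Po}}]\label{fact:Po}
The quantum product of two Schubert classes of $G/B$ has a unique minimal degree.
\end{fact}

\begin{notation}
Let $w\in W$. By Facts~\ref{fact:FW} and~\ref{fact:Po}, applied to $\sigma_w\star\sigma_{w_o}$, there is a least degree $e\in H_2(G/B)$ with $w\preceq z_e$. We call it $\delta(w)$.
\end{notation}

The function $\delta$ is monotone. From \eqref{eq:z} and from the curve $C_\alpha\subseteq G/B$ we get
\begin{equation}\label{eq:delta}
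\delta(u\cdot v)\leq\delta(u)+\delta(v),\qquad\delta(s_\alpha)\leq\alpha^\vee\quad(\alpha\in R^+).
\end{equation}
By \eqref{eq:minimal}, we have $e\in\Pi_B$ if and only if $\delta(z_e)=e$. Every value $e=\delta(w)$ lies in $\Pi_B$, since $e=\delta(w)\leq\delta(z_e)\leq e$.

\section{Generalized cascades of orthogonal roots}\label{sec:cascade}

In this section we work on $G/B$. Everything follows from one orthogonality statement, Lemma~\ref{lem:orth}.

\begin{defn}\label{def:cascade}
For $e\in\Pi_B$, the \emph{generalized cascade} $\cB$ is the set of entries of a greedy decomposition of $e$.
\end{defn}

\begin{lem}\label{lem:obtuse}
If $\alpha,\beta\in R^+$ and $(\alpha,\beta)<0$, then $\alpha^\vee+\beta^\vee$ is the coroot of a root larger than $\alpha$.
\end{lem}

\begin{proof}
The roots $s_\beta\alpha$ and $s_\alpha\beta$ are both larger than $\alpha$. Their coroots are $\alpha^\vee-(\beta,\alpha^\vee)\beta^\vee$ and $\beta^\vee-(\alpha,\beta^\vee)\alpha^\vee$, and one of the two Cartan integers is $-1$.
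\end{proof}

\begin{lem}[{cf.\ \cite[Theorem~8.1]{B0}, \cite[Proposition~4.8]{BM}}]\label{lem:orth}
Let $\alpha$ be a maximal root of $e\in\Pi_B$, and put $e'=e-\alpha^\vee$. Then $e'\in\Pi_B$, and $\alpha$ is orthogonal to $\Delta(e')$.
\end{lem}

\begin{proof}
Let $\beta\in\Delta(e')$. Since $\alpha^\vee+\beta^\vee\leq e$, Lemma~\ref{lem:obtuse} and the maximality of $\alpha$ give $(\alpha,\beta)\geq0$. If $(\alpha,\beta)=0$, then $s_\alpha\cdot s_\beta=s_\beta\cdot s_\alpha$. If $(\alpha,\beta)>0$, then $s_\alpha\beta<0$ and $s_\alpha\cdot s_\beta=s_\alpha$.

Write $z_{e'}$ as a Hecke product of reflections $s_\beta$ with $\beta\in\Delta(e')$. Moving $s_\alpha$ through this word from left to right gives
\[
z_e=s_\alpha\cdot z_{e'}=u\cdot s_\alpha,
\]
where $u\preceq z_{e'}$ is the Hecke product of the letters $s_\beta$ with $(\alpha,\beta)=0$. By \eqref{eq:delta},
\[
e=\delta(z_e)\leq\delta(u)+\alpha^\vee\leq e'+\alpha^\vee=e .
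\]
Hence $e'=\delta(u)\in\Pi_B$. By \eqref{eq:delta} again, $\delta(u)$ is supported on the simple roots belonging to the letters of $u$, and these are orthogonal to $\alpha$.
\end{proof}

\begin{thm}[{cf.\ \cite[Section~4]{B1}}]\label{thm:cascade}
Let $e\in\Pi_B$. The entries of a greedy decomposition of $e$ are pairwise strongly orthogonal, so that $e=\sum_{\alpha\in\cB}\alpha^\vee$. Moreover,
\[
z_e=\prod_{\alpha\in\cB}s_\alpha,\qquad I(z_e)=\coprod_{\alpha\in\cB}I(s_\alpha),\qquad \ell(z_e)=(c_1(G/B),e)-\card(\cB).
\]
\end{thm}

\begin{proof}
The case $e=0$ is clear. Otherwise let $\alpha$ be the first entry and put $e'=e-\alpha^\vee$. By Lemma~\ref{lem:orth} and induction, the theorem holds for $e'$, and $s_\alpha$ fixes the subsystem $R'$ spanned by $\Delta(e')$ pointwise.

Let $\mu\in R'$ be a later entry. If $\alpha+\mu$ were a root, its coroot would be a convex combination of $\alpha^\vee$ and $\mu^\vee$, because $(\alpha,\mu)=0$. It would then be $\leq e$, against the maximality of $\alpha$. So neither $\alpha+\mu$ nor $\alpha-\mu=s_\mu(\alpha+\mu)$ is a root.

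The element $z_{e'}$ lies in the Weyl group of $R'$. It therefore commutes with $s_\alpha$ and preserves the sign of every root outside $R'$. Considering the roots inside and outside $R'$ separately, we find $I(z_{e'}s_\alpha)=I(z_{e'})\amalg I(s_\alpha)$. So the lengths add, and $z_e=s_\alpha\cdot z_{e'}=s_\alpha z_{e'}$. This proves the first two formulas. The third follows from the second and Fact~\ref{fact:cosmall}.
\end{proof}

\section{The lifting of a minimal degree}\label{sec:lifting}

We now pass from $X$ to $G/B$ and determine how the roots of $L$ pair with the resulting cascade. For the rest of the paper, $d\in\Pi_P$ is fixed.

\begin{defn}[{\cite[Definition~6.2]{B1}}]\label{def:lifting}
The \emph{lifting} of $d$ is $e=\delta(z_d^Pw_P)\in\Pi_B$.
\end{defn}

\begin{lem}[{cf.\ \cite[Fact~6.5]{B1}}]\label{lem:lifting}
We have $e_P=d$ and $z_e=z_d^Pw_P$. In particular, $R_P^+\subseteq I(z_e)$.
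\end{lem}

\begin{proof}
Apply \eqref{eq:delta} to the product defining $z_d^Pw_P$. Since $w_P$ is a Hecke product of reflections $s_\beta$ with $\beta\in\Delta_P$, this gives $e_P\leq d$. By \eqref{eq:z},
\[
z_d^PW_P\preceq z_eW_P\preceq z_{e_P}^PW_P .
\]
Now \eqref{eq:minimal} forces $e_P=d$, so the three cosets coincide. Their longest element is $z_d^Pw_P$, and it satisfies $z_d^Pw_P\preceq z_e$. Hence it equals $z_e$.
\end{proof}

\begin{notation}
We put $S=\cB\setminus R_P^+$ and $h=\sum_{\alpha\in S}\alpha^\vee$. Thus $h_P=d$ and $\Ob=\{\gamma\in R_P^+\mid(\gamma,h)=-2\}$.
\end{notation}

\begin{lem}[{cf.\ \cite[Lemma~5.3, Theorem~5.5]{B1}}]\label{lem:pos}
Suppose that $\gamma\in R_P^+$ is not orthogonal to $S$. Then exactly one of the integers $(\gamma,\alpha^\vee)$, $\alpha\in S$, is positive, and it equals $1$.
\end{lem}

\begin{proof}
For $\alpha\in S$ we have $(\gamma,\alpha)>0$ if and only if $\gamma\in I(s_\alpha)$, because $\Delta(\alpha)\not\subseteq\Delta_P$. By Lemma~\ref{lem:lifting} and Theorem~\ref{thm:cascade}, $\gamma$ lies in $I(s_\mu)$ for exactly one $\mu\in\cB$. If $\mu\in S$, we are done by Fact~\ref{fact:cosmall}. Otherwise $\mu\in R_P^+$, and both $\gamma$ and $-s_\mu\gamma$ lie in $I(s_\mu)\cap R_P^+$. So both pair nonpositively with each $\alpha\in S$. As $(-s_\mu\gamma,\alpha)=-(\gamma,\alpha)$, the root $\gamma$ is orthogonal to $S$, which was excluded.
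\end{proof}

\begin{cor}\label{cor:ob}
Every $\gamma\in R_P^+$ satisfies $-2\leq(\gamma,h)\leq1$. It lies in $\Ob$ if and only if
\begin{equation}\label{eq:ob}
2\gamma=\alpha-\alpha'-\alpha''-\alpha'''
\end{equation}
for some $\alpha\in S$ and some $\alpha',\alpha'',\alpha'''\in S\setminus\{\alpha\}$, not necessarily distinct. In that case $|(\mu,\gamma^\vee)|\leq1$ for all $\mu\in S$.
\end{cor}

\begin{proof}
We may assume that $\gamma$ is not orthogonal to $S$. Lemma~\ref{lem:pos} and Bessel's inequality for the orthogonal set $S$ give
\[
1\leq 2-(\gamma,h)=\sum_{\mu\in S}|(\gamma,\mu^\vee)|\leq\sum_{\mu\in S}(\gamma,\mu^\vee)(\mu,\gamma^\vee)\leq4 .
\]
If $(\gamma,h)=-2$, the last two inequalities are equalities. The first of them then gives $|(\mu,\gamma^\vee)|\leq1$. The second gives $2\gamma=\sum_{\mu\in S}(\gamma,\mu^\vee)\mu$, which is \eqref{eq:ob}. Conversely, \eqref{eq:ob} implies $(\gamma,h)=-2$.
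\end{proof}

\section{The diagonal curve}\label{sec:dia}

In this section we describe $f_{P,d}$ as an orbit of $\SL$ and bound the dimension of its $G$-orbit from below.

Fix a Chevalley basis of $\fg$ with root vectors $x_\alpha$, and let $\varphi_\alpha\colon\SL\to G$ be the homomorphism attached to $\alpha\in R^+$. Write $\PP=\SL/B_0$, where $B_0$ is the upper triangular subgroup. If $A\subseteq R^+$ consists of pairwise strongly orthogonal roots, the $\varphi_\alpha$ with $\alpha\in A$ have commuting images. Their product is a homomorphism $\varphi_A\colon\SL\to G$ which maps $B_0$ into $B$.

\begin{defn}
The \emph{diagonal curve} is the morphism $f_{P,d}\colon\PP\to X$, $aB_0\mapsto\varphi_S(a)P$.
\end{defn}

This is the diagonal of $\prod_{\alpha\in S}C_\alpha$, as in \cite[Definition~7.3]{B1}. Rescaling the coordinates on the factors only translates it by an element of $T$. By Theorem~\ref{thm:cascade} and Lemma~\ref{lem:lifting}, it has degree $h_P=d$ and sends $0$ to $1P$ and $\infty$ to $z_d^PP$. Since $\varphi_\alpha(\SL)\subseteq P$ for $\alpha\in R_P^+$, it is the composition of $f_{B,e}$ with the projection $G/B\to X$.

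\begin{lem}\label{lem:bound}
We have $\dim Gf_{P,d}\geq\dim X+\ell(z_d^P)+\card(S)$.
\end{lem}

\begin{proof}
Evaluation at $0$ and $\infty$ maps $Gf_{P,d}$ onto the orbit of $(1P,z_d^PP)$, which has dimension at least $\dim X+\ell(z_d^P)$. The fiber through $f_{P,d}$ contains $Tf_{P,d}$. The derivative of $f_{P,d}$ at $0$ is $\sum_{\alpha\in S}x_{-\alpha}\in\fg/\fp$. Its $T$-orbit has dimension $\card(S)$, because $S$ is linearly independent.
\end{proof}

\begin{prop}\label{prop:easy}
Under condition \eqref{a:borel} or \eqref{a:cosmall} of Assumption~\ref{ass}, the orbit of $f_{P,d}$ is open and dense in $\Mbar$.
\end{prop}

\begin{proof}
By Fact~\ref{fact:moduli} and Lemma~\ref{lem:bound}, it suffices to show that $\ell(z_d^P)+\card(S)\geq(c_1(X),d)$. For $P=B$ this is contained in Theorem~\ref{thm:cascade}.

Assume condition~\eqref{a:cosmall}. Put $A=\{\alpha_1,\dots,\alpha_k\}$ and $w=s_{\alpha_1}\cdots s_{\alpha_k}$. The curve $aB_0\mapsto\varphi_A(a)P$ has degree $d$ and joins $1P$ to $wP$. Since the supports are totally disjoint, $I(w)=\coprod_iI(s_{\alpha_i})$. Facts~\ref{fact:nbhd} and~\ref{fact:cosmall} therefore give
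\[
\ell(z_d^P)\geq\ell(wW_P)=(c_1(X),d)-k .
\]
It remains to see that $\card(S)\geq k$. Let $\mu\in S$. As $0<d(\mu)\leq d$, the connected set $\Delta(\mu)$ lies in $\Delta_P\cup\bigcup_j\Delta(\alpha_j)$ and meets some $\Delta(\alpha_i)$. Suppose it is not contained in $\Delta(\alpha_i)$. Then it contains a root $\beta\notin\Delta(\alpha_i)$ adjacent to $\Delta(\alpha_i)$. We have $(\alpha_i,\beta)<0$, and $\beta\in\Delta_P$ by total disjointness. By Lemma~\ref{lem:obtuse}, $\alpha_i$ is then not $P$-cosmall, a contradiction. So each $\mu\in S$ is supported in a single $\Delta(\alpha_i)$. Every $i$ occurs, because $\sum_{\mu\in S}d(\mu)=d$.
\end{proof}

\section{Main result on quasi-homogeneity}\label{sec:main}

We now deduce the general case from the case $P=B$.

\begin{thm}\label{thm:main}
Let $d\in\Pi_P$. The $G$-orbit of $f_{P,d}$ has codimension $\card(\Ob)$ in $\Mbar$. In particular, it is open and dense if and only if $\Ob=\emptyset$.
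\end{thm}

\begin{proof}
Write $f=f_{P,d}$. For a $B$-module $V$, let $\cE(V)$ be the pullback of $G\times^BV$ along $f_{B,e}$. If $V$ is a $P$-module, this is also the pullback of $G\times^PV$ along $f$. Thus we have an exact sequence
\[
0\to\cE(\fp)\to\fg\otimes\cO_{\PP}\to f^*T_X\to0 .
\]
The induced map $\fg\to H^0(f^*T_X)=T_fM$ is the differential of the orbit map. Hence the normal space to $Gf$ at $f$ is $N=H^1(\cE(\fp))$.

The same reasoning applies to $f_{B,e}$, whose orbit is open by Proposition~\ref{prop:easy}. So $H^1(\cE(\fb))=0$. Since $\fu\subseteq\fb\subseteq\fp$, the first map in the exact sequence
\[
H^1(\cE(\fu))\to H^1(\cE(\fp))\to H^1(\cE(\fp/\fu))\to0
\]
factors through $H^1(\cE(\fb))$. Therefore $N\cong H^1(\cE(\fp/\fu))$.

By the definition of $f$, we have $\cE(\fp/\fu)=\SL\times^{B_0}(\fp/\fu)$, where $B_0$ acts through $\varphi_S$. The unipotent radical of $B_0$ acts trivially, because $x_\alpha\in\fu$ for all $\alpha\in S$. Let $\fl_m$ be the eigenspace of $h$ on $\fl\cong\fp/\fu$ for the eigenvalue $m$. Then $\cE(\fp/\fu)=\bigoplus_m\fl_m\otimes\cO(-m)$. By Corollary~\ref{cor:ob}, $\fl_m=0$ for $m>2$, and
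\begin{equation}\label{eq:N}
N\cong\fl_2\otimes H^1(\cO(-2)),\qquad\fl_2=\bigoplus_{\gamma\in\Ob}\mathbb{C}x_{-\gamma}.
\end{equation}
As $H^1(\cO(-2))$ has dimension one, the theorem follows.
\end{proof}

\begin{cor}\label{cor:cases}
Let $d\in\Pi_P$.
\begin{enumerate}
\item If all roots in $S$ are long, then $Gf_{P,d}$ is dense if and only if \eqref{eq:ob} has no solution with $\gamma\in R_P^+$ and four distinct elements of $S$.
\item If $R$ is of type $\mathsf{A}$ or $\mathsf{C}$, then $Gf_{P,d}$ is dense.
\item If the coefficients of the highest root at $\Delta\setminus\Delta_P$ have sum at most $2$, then $Gf_{P,d}$ is dense. This covers all cominuscule varieties and all maximal parabolic subgroups of classical groups.
\end{enumerate}
\end{cor}

\begin{proof}
(1) A long root $\mu\in S$ satisfies $|(\gamma,\mu^\vee)|\leq1$, so it cannot be repeated in \eqref{eq:ob}.

(2) In the standard coordinates $\varepsilon_i$, strongly orthogonal roots involve disjoint sets of indices, and coroots have coordinates $0,\pm1$. Every root $\gamma$ has the form $\pm\varepsilon_i\pm\varepsilon_j$, possibly with $i=j$. Hence $\sum_{\mu\in S}|(\gamma,\mu^\vee)|\leq2$, whereas \eqref{eq:ob} makes this sum equal to $4$.

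(3) In \eqref{eq:ob}, the coefficients of $\alpha$ at $\Delta\setminus\Delta_P$ are those of $\alpha'+\alpha''+\alpha'''$. Their sum is at least $3$.
\end{proof}

\begin{ex}\label{ex:more}
Let $d$ be a minimal degree in $\mathrm{pt}\star\mathrm{pt}$, so that $z_e=w_o$. The highest root $\theta$ lies in $I(s_\alpha)$ for some $\alpha\in\cB$. We must have $\alpha=\theta$, since otherwise $s_\alpha\theta=\theta-\alpha>0$ by Fact~\ref{fact:cosmall}. Repeating this argument in the subsystem orthogonal to $\theta$ shows that $\cB$ is Kostant's cascade. The root $\beta_2$ is obstructing in each of the following cases.
\[
\begin{array}{c|c|l}
R&\Delta\setminus\Delta_P&2\beta_2\\\hline
\mathsf{D}_4&\beta_1,\beta_3,\beta_4&\theta-\beta_1-\beta_3-\beta_4\\
\mathsf{E}_6&\beta_4&\theta-(\beta_1+\beta_3+\beta_4+\beta_5+\beta_6)-(\beta_3+\beta_4+\beta_5)-\beta_4\\
\mathsf{G}_2&\beta_1&\theta-3\beta_1
\end{array}
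\]
The first row is Example~\ref{ex:D4}. The second is a counterexample to \cite[Theorem~8.2]{B1} with $P$ maximal. The third is the case of conics on a quadric of dimension five, where the moduli space has dimension $15$ and $\dim G=14$.
\end{ex}

\begin{rem}\label{rem:gap}
The error in \cite{B1} lies in the second claim of the proof of Theorem~8.2. There, the tangent space at $f_{P,d}$ to the orbit of $P\cap zPz^{-1}$, with $z=z_d^P$, is viewed inside $\fg/\fp$ and is taken to be stable under $x_{-\gamma}$ for all $\gamma\in R_P^+$. But the tangent space to an orbit is in general only stable under the stabilizer of the point. In Example~\ref{ex:D4}, that claim would give seven independent tangent vectors, of weights $-\theta$, $-\beta_i$ and $-\beta_i-\beta_2$ for $i=1,3,4$, to an orbit of the six-dimensional group $L$.
\end{rem}

\section{Maximality of the orbit of the diagonal curve}\label{sec:max}

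It remains to exclude that another curve has a dense orbit when $\Ob\neq\emptyset$. We show that a general curve has, up to translation, enough of the symmetries of $f_{P,d}$. We use one more standard result: the fixed locus of a reductive group acting on a smooth complex variety is smooth, and its tangent spaces consist of the invariant tangent vectors \cite{Iv}.

\begin{lem}\label{lem:diff}
The difference of two elements of $\Ob$ is never a root.
\end{lem}

\begin{proof}
Suppose that $\eta=\gamma'-\gamma$ is a root, where $\gamma,\gamma'\in\Ob$. Since $(\eta,\gamma')+(-\eta,\gamma)>0$, we may assume by symmetry that $(\eta,\gamma')>0$. The root $\eta$ lies in $R_P\cap\mathbb{R}S$ and satisfies $(\eta,h)=0$. Lemma~\ref{lem:pos}, applied to $\pm\eta$, shows that $2\eta=\alpha-\alpha'$ with $\alpha,\alpha'\in S$. Hence $(\alpha,\gamma'^\vee)-(\alpha',\gamma'^\vee)\geq2$, and the last assertion of Corollary~\ref{cor:ob} gives $(\alpha,\gamma')>0>(\alpha',\gamma')$. By Lemma~\ref{lem:pos} for $\gamma'$, the root $\gamma=\gamma'-\frac12(\alpha-\alpha')$ then pairs nonpositively with every element of $S$. This contradicts Lemma~\ref{lem:pos} for $\gamma$.
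\end{proof}

\begin{thm}\label{thm:max}
Let $d\in\Pi_P$. Every $G$-orbit in $\Mbar$ has codimension at least $\card(\Ob)$.
\end{thm}

\begin{proof}
Let $K$ be the identity component of the centralizer of $\varphi_S(\SL)$ in $L$. It is reductive, because $L$ and $\varphi_S(\SL)$ are stable under the compact real structure of $G$ given by the Chevalley basis. The reductive group $H=\SL\times K$ acts on $M$ by
\[
(a,k)g=k\varphi_S(a)\circ g\circ a^{-1},
\]
and it fixes $f=f_{P,d}$. It acts on $\fg$ by $\operatorname{Ad}(k\varphi_S(a))$. For each fixed point $g\in M^H$ we get an exact sequence of $H$-modules
\begin{equation}\label{eq:four}
0\to\fs_g\to\fg\to T_gM\to N_g\to0,
\end{equation}
where $\fs_g$ is the Lie algebra of the stabilizer of $g$ in $G$, and $N_g$ is the normal space to $Gg$.

\begin{claim}{$H$ acts trivially on $N_f$}
The isomorphism \eqref{eq:N} is induced by maps of $G$-equivariant bundles on $X$, so it is $H$-equivariant. The factor $\SL$ acts through the line $H^1(\cO(-2))$, hence trivially. The factor $K$ acts through its adjoint action on $\fl_2$. Let $\xi\in\fk$, and let $\xi_0$ be its component in $\mathfrak{t}$. No two elements of $S$ differ by a root, so for $\alpha\in S$ the coefficient of $x_\alpha$ in $[\xi,\sum_{\mu\in S}x_\mu]=0$ is $\alpha(\xi_0)$. Thus $\mathbb{R}S$ vanishes on $\xi_0$. For $\gamma\in\Ob\subseteq\mathbb{R}S$, the bracket $[\xi,x_{-\gamma}]$ lies in $\fl_2$. By Lemma~\ref{lem:diff} it equals $-\gamma(\xi_0)x_{-\gamma}=0$.
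\end{claim}

\begin{claim}{$\fs_f^H\subseteq\fk$}
Let $\xi\in\fs_f^H$. Then $\xi\in\fp$, because $f(0)=1P$. The group $K$ contains the identity component of $\bigcap_{\alpha\in S}\ker\alpha\subseteq T$, so every root occurring in $\xi$ lies in $\mathbb{R}S$. The group $\varphi_S(\SL)$ fixes $\xi$ and contains a representative of $\prod_{\alpha\in S}s_\alpha$, which acts on $\mathbb{R}S$ as $-1$. So the set of roots occurring in $\xi$ is stable under negation. Hence $\xi\in\fl$, and therefore $\xi\in\fk$.
\end{claim}

By the first claim, the map $\fg\oplus T_g(M^H)\to T_gM$ is surjective for $g=f$. It is then surjective for all $g$ in a connected open neighborhood $Y$ of $f$ in $M^H$. It follows that $GY$ is open in $M$, and that $H$ acts trivially on $N_g$ for all $g\in Y$. Taking invariants in \eqref{eq:four} gives
\[
\dim N_g=\dim Y-\dim\fg^H+\dim\fs_g^H\qquad(g\in Y).
\]
Since $K$ fixes $g$, the second claim yields $\fs_f^H\subseteq\fs_g^H$. Thus $\dim N_g\geq\dim N_f=\card(\Ob)$. This proves the bound for the orbits in $GY$. The orbits of maximal dimension form an open subset of the irreducible variety $\Mbar$, so one of them lies in $GY$.
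\end{proof}

\end{document}
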